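\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}

\title{Optimal convergence rates for linear kinetic equations with a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

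\begin{document}
\maketitle

\begin{abstract}
We determine the rate of relaxation of the linear BGK equation, and of the linear Boltzmann equation with any cut-off kernel $|v-v_*|^\gamma b$, $\gamma>-d$, in a potential which satisfies a virial inequality and grows at least like $|x|^\alpha$, $\alpha>0$. The rate in total variation is $\exp(-\lambda t^\theta)$ with $1/\theta=\max\{1,\,2/\alpha-1,\,1-\gamma/2\}$, and this exponent is optimal. No upper bound on the potential or on its derivatives is needed. For $\alpha>1$ and $\gamma\ge0$ we prove exponential convergence in explicit weighted norms. In the other cases we obtain explicit weights under a mild condition on the Hessian (if $\gamma\ge-3$), and we show by a counterexample that this condition cannot simply be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the speed at which solutions of
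\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_xf-\nabla\Phi(x)\cdot\nabla_vf=\LL f,
\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
approach equilibrium. Using Harris's Theorem, Ca\~nizo, Cao, Evans and Yolda\c{s} \cite{CCEY} obtained exponential rates in total variation for strong confinement and algebraic rates for weaker confinement. We find the optimal time scale for their whole class of potentials and for all cut-off collision kernels, hard or soft.

Let $\M$ be the standard Gaussian density and $\jp{x}=\sqrt{1+|x|^2}$. The operator $\LL$ is one of the following two. The \emph{linear BGK operator} is
\[
\LL f=\M(v)\int f(x,u)\dd u-f,
\]
and for it we set $\gamma=0$. The \emph{linear Boltzmann operator}, for $d\ge2$, is
\[
\LL f=\int_{\R^d}\int_{\mathbb S^{d-1}}|v-v_*|^\gamma\,
b\Big(\frac{|e\cdot(v-v_*)|}{|v-v_*|}\Big)
\big(f(v')\M(v_*')-f(v)\M(v_*)\big)\dd e\dd v_*,
\]
where $v'=v-((v-v_*)\cdot e)e$ and $v_*'=v+v_*-v'$. We only assume that
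\[
\gamma>-d,\qquad b\ge0,\qquad 0<\int_{\mathbb S^{d-1}}b(|e_1|)\dd e<\infty .
\]
The potential $\Phi\in\mathcal C^2(\R^d)$ is bounded below, and we normalise it so that $\Phi\ge1$. Unless we say otherwise it satisfies the confinement condition of \cite{CCEY}, with an arbitrary exponent:
\begin{equation}\label{eq:H}
x\cdot\nabla\Phi(x)\ge\gamma_1\jp{x}^\alpha+\gamma_2\Phi(x)-A
\qquad\text{for some }\alpha,\gamma_1,\gamma_2,A>0 .
\end{equation}
For instance, every convex $\Phi$ with $e^{-\Phi}\in L^1$ satisfies \eqref{eq:H} with $\alpha=1$. We write $H=\Phi(x)+|v|^2/2$ for the energy and $\mu$ for the probability measure proportional to $e^{-H}$. The initial datum $f_0$ is always a probability measure.

\medskip

The results of \cite{CCEY}, which are reviewed in \cite{Y}, require $\gamma\ge0$ and an angular kernel bounded below. They give exponential convergence in total variation with weight $H$ when $\alpha\ge2+\gamma$; see also \cite{BS} for the BGK case. Below this threshold they give the rate $t^{-\alpha/(2-\alpha)}$ for the BGK equation, and $t^{-(\alpha-1)}$ for the Boltzmann equation when $\alpha>1$ and $\Phi\le C\jp{x}^\alpha$.

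More is known when $f_0/\mu$ is in $L^2(\mu)$ or is bounded. Following \cite{He}, Dolbeault, Mouhot and Schmeiser \cite{DMS} proved exponential decay in $L^2$ for the BGK equation, among others, from a Poincar\'e inequality and bounds on $D^2\Phi$. This allows linear growth of $\Phi$. Sharp constants under a lower bound on $D^2\Phi$ are given in \cite{LW,EL}. Weak confinement is treated in $L^2$ by Dietert \cite{Di}, and by Andrieu, Dobson and Wang \cite{ADW}, whose estimate involves the square of the weak Poincar\'e constant. For the kinetic Fokker--Planck equation with $\alpha<1$, the exponent $\alpha/(2-\alpha)$ appears in the work of Cao \cite{Ca} and of Brigati, Stoltz, Wang and Wang \cite{BSWW}; the latter assume that $\nabla\Phi$, $D^2\Phi$ and $f_0/\mu$ are bounded. For soft kernels and no external force, the exponent $2/(2+|\gamma|)$ goes back to Caflisch \cite{Caf}; see \cite{CEL} for the homogeneous linear equation.

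\medskip

To state our results, define
\begin{equation}\label{eq:theta}
\omega:=\max\Big\{0,\ \frac2\alpha-2,\ -\frac\gamma2\Big\},
\qquad \theta:=\frac1{1+\omega}.
\end{equation}
Thus $\theta=1$ exactly when $\alpha\ge1$ and $\gamma\ge0$.

\begin{thm}[Convergence for all potentials and kernels]\label{thm:general}
Assume \eqref{eq:H}. For every $q\in[1,\infty)$ there exist $\lambda>0$ and a Borel function $m\colon\R^{2d}\to[0,\infty]$ in $L^q(\mu)$ such that every solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:general}
\|f_t-\mu\|_\TV\le e^{-\lambda t^\theta}\int m\dd f_0,\qquad t\ge0.
\end{equation}
If $\theta=1$ there are also $C,\lambda>0$ such that
\begin{equation}\label{eq:gap}
\|f_t/\mu-1\|_{L^2(\mu)}\le Ce^{-\lambda t}\|f_0/\mu-1\|_{L^2(\mu)} .
\end{equation}
\end{thm}

The estimate \eqref{eq:general} applies to almost every Dirac mass, and to all data with $f_0/\mu\in L^p(\mu)$ for some $p>1$. The weight $m$ is not explicit. The next two theorems replace it by a function of the energy.

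\begin{thm}[Explicit weights for superlinear potentials]\label{thm:super}
Assume \eqref{eq:H} with $\alpha>1$, and let $\gamma\ge0$. Take any $\ep>0$ and set
\[
\sigma:=\max\Big\{\frac{2+\gamma-\alpha}{\alpha(1+\gamma)},-\frac\gamma2\Big\}<1,
\qquad
m:=\begin{cases}
\exp(\ep H^\sigma)&\text{if }\sigma>0,\\
H^\ep&\text{if }\sigma=0,\\
1&\text{if }\sigma<0.
\end{cases}
\]
Then there exist $C,\lambda>0$ such that every solution of \eqref{eq:main} satisfies
\[
\int m\dd|f_t-\mu|\le Ce^{-\lambda t}\int m\dd|f_0-\mu| .
\]
If $\sigma>0$, then also $\|f_t-\mu\|_\TV\le C_k(1+t)^{-k/\sigma}\int H^k\dd f_0$ for every $k>0$.
\end{thm}

The case $\alpha=2+\gamma$, $\ep=1$ contains Theorem 1.2 of \cite{CCEY}. For $\gamma>0$ and $\alpha>2+\gamma$ no weight is needed at all. For $1<\alpha<2+\gamma$ and data of finite energy, the exponent $\alpha-1$ of \cite{CCEY} becomes $1/\sigma$, which is larger than $\alpha$.

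\begin{thm}[Explicit weights under a condition on the Hessian]\label{thm:regular}
Assume \eqref{eq:H}, let $\gamma\ge-3$ (which is automatic if $d\le3$), and suppose that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:R}
|D^2\Phi|\le\eta|\nabla\Phi|^2+C_\eta .
\end{equation}
Then there exist $C,c>0$ such that every solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:regular}
\|f_t-\mu\|_\TV\le Ce^{-ct^\theta}+2f_0\big(\{H>ct^\theta\}\big).
\end{equation}
\end{thm}

Hence any exponential moment of $H$ gives the rate $e^{-\lambda t^\theta}$, and a moment of order $k$ gives $t^{-k\theta}$. The last two theorems show that the exponents are sharp and that the hypotheses are needed.

\begin{thm}[Optimality of the exponents]\label{thm:lower}
Let $\Phi=\jp{x}^\alpha$.
\begin{enumerate}
\item[(i)] For all $\alpha>0$ and $\gamma>-d$, and all large $t$,
\[
\sup_{f_0\le2\mu}\|f_t-\mu\|_\TV\ge e^{-Ct^\theta}.
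\]
\item[(ii)] Let $\gamma\ge0$ and $1<\alpha<2+\gamma$. Any weight $m$ for which \eqref{eq:general} holds satisfies $m(x,0)\ge\exp(cH(x,0)^\sigma)$ for some $c>0$ and all large $|x|$.
\item[(iii)] Let $\gamma\ge0$. In the estimate $\|f_t-\mu\|_\TV\le C(1+t)^{-s}\int H^k\dd f_0$, the largest possible exponent is $s=k/\sigma$ if $1<\alpha<2+\gamma$, and $s=k\theta$ if $\alpha\le1$.
\end{enumerate}
\end{thm}

\begin{thm}[Counterexamples]\label{thm:counter}
Consider the BGK equation.
\begin{enumerate}
\item[(i)] For $d=1$ and any $\alpha>0$ there is a smooth potential which satisfies \eqref{eq:H} with $\gamma_2=0$ and for which \eqref{eq:gap} fails for all $C,\lambda>0$.
\item[(ii)] For $d=2$ and $2/3<\alpha<1$ there is a smooth potential which satisfies \eqref{eq:H} and for which \eqref{eq:regular} fails for all $C,c>0$.
\end{enumerate}
\end{thm}

We do not determine all the pairs $(\alpha,\gamma)$ for which \eqref{eq:R} can be omitted from Theorem \ref{thm:regular}; in particular we leave this open for $\alpha=1$. Nor do we know whether that theorem holds for $\gamma<-3$ when $d\ge4$.

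\medskip

Our proofs use only the quantities $H$ and $x\cdot v$, whose derivatives along trajectories are controlled by \eqref{eq:H} alone. Correcting the energy by $x\cdot v$ is classical \cite{MSH,CCEY}. We divide $x\cdot v$ by a power of $H$, which the transport conserves, and take the arctangent. The result is a \emph{bounded} corrector. For $\alpha>1$ and $\gamma\ge0$ it gives a Lyapunov function. In general we use it as a weight in an $L^2$ estimate, in the spirit of the Lyapunov--Poincar\'e inequalities of \cite{BCG}. The error is supported in a compact set, and we absorb it by a Doeblin condition. This replaces the elliptic estimates of \cite{DMS}, and is the reason why $D^2\Phi$ does not appear. We then pass to measures by waiting for two collisions in quick succession, which produce a bounded density.

Section \ref{sec:harris} recalls Harris's Theorem, and Section \ref{sec:ops} collects estimates on collisions and transport. Theorem \ref{thm:super} is proved in Section \ref{sec:super}, Theorems \ref{thm:general} and \ref{thm:regular} in Section \ref{sec:general}, and Theorems \ref{thm:lower} and \ref{thm:counter} in Section \ref{sec:opt}.

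\section{Harris's Theorem}\label{sec:harris}

Let $(\PP_t)_{t\ge0}$ be a Markov semigroup acting on measures, let $\PP_t^*$ be its action on functions, and fix $t_*>0$.

\begin{hyp}[Lyapunov condition]\label{hyp:L}
There are a function $W\ge0$ and constants $\kappa\in(0,1)$, $D\ge0$ with $\PP_{t_*}^*W\le\kappa W+D$.
\end{hyp}

\begin{hyp}[Minorisation condition]\label{hyp:M}
There are $R>2D/(1-\kappa)$, $\beta\in(0,1)$ and a probability measure $\pi$ such that $\PP_{t_*}\delta_z\ge\beta\pi$ whenever $W(z)\le R$.
\end{hyp}

\begin{thm}[Harris's Theorem, see \cite{HM}]\label{thm:harris}
Under Hypotheses \ref{hyp:L} and \ref{hyp:M} there are $C,\lambda>0$ such that, for all probability measures $\mu_1,\mu_2$ and all integers $n\ge0$,
\[
\int(1+W)\dd|\PP_{nt_*}(\mu_1-\mu_2)|\le Ce^{-\lambda n}\int(1+W)\dd|\mu_1-\mu_2|.
\]
\end{thm}

The case $W=0$ is Doeblin's Theorem. Throughout, $\|f\|_\TV$ is the total mass of $|f|$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

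\section{The collision and transport operators}\label{sec:ops}

\subsection{Collisions}

For both operators the dual of $\LL$ has the form
\[
\LL^*h(v)=\int k(v,v')\big(h(v')-h(v)\big)\dd v',\qquad \nu(v):=\int k(v,v')\dd v'.
\]
We write $\E^v$ for the expectation when $v'$ has density $k(v,\cdot)/\nu(v)$, and put
\[
\Delta:=\tfrac12(|v'|^2-|v|^2),\qquad \widetilde\Delta:=\max\{\Delta,\Delta/2\}\ge\Delta .
\]

\begin{lem}[Effect of one collision]\label{lem:coll}
The function $\M(v)k(v,v')$ is symmetric, $\nu\asymp\jp{v}^\gamma$, and for every $R$
\begin{equation}\label{eq:kbounds}
0<c_R\le k(v,v')\le C_R\qquad\text{if }|v|,|v'|\le R\text{ and }|v-v'|\ge1 .
\end{equation}
Moreover
\begin{equation}\label{eq:gain}
\sup_v\E^ve^{\Delta_+/2}<\infty,
\end{equation}
and there are $\ep_0,c_0\in(0,1/4]$ and $C_0,R_0\ge1$ such that
\begin{equation}\label{eq:drift}
\E^ve^{\ep\widetilde\Delta}\le1+C_0\ep\one_{\{|v|\le R_0\}}-c_0\min\{1,\ep\jp{v}^2\}
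\qquad\text{for }0<\ep\le\ep_0 .
\end{equation}
\end{lem}

\begin{proof}
Consider the Boltzmann operator. For fixed $e$ write $v_*=v+re+|r|y$ with $r\in\R$ and $y\perp e$, so that $v'=v+re$. This gives Carleman's formula
\[
k(v,v')=2|v-v'|^\gamma\int_{y\perp v-v'}\jp{y}^\gamma\,b(1/\jp{y})\,\M(v'+|v-v'|y)\dd y .
\]
The symmetry follows from $v\cdot y=v'\cdot y$. Central projection onto a hemisphere gives
\[
\int_{\R^{d-1}}b(1/\jp{y})\jp{y}^{-d}\dd y=\frac12\int_{\mathbb S^{d-1}}b(|e_1|)\dd e\in(0,\infty),
\]
which implies \eqref{eq:kbounds}. The frequency $\nu$ is a multiple of $\int|v-v_*|^\gamma\M(v_*)\dd v_*\asymp\jp{v}^\gamma$. Next,
\[
2\Delta=(v_*\cdot e)^2-(v\cdot e)^2\le|v_*|^2,
\]
and $\int|v-v_*|^\gamma e^{-|v_*|^2/4}\dd v_*\le C\jp{v}^\gamma$. This proves \eqref{eq:gain}. For small $\xi>0$, the event $\{|v_*|\le1,\ |e\cdot(v-v_*)|\ge\xi|v-v_*|\}$ has probability bounded below uniformly in $|v|\ge2$. On it $|v\cdot e|\ge\xi|v|-2$. Hence there is $p>0$ such that, for large $|v|$, we have $\Delta\le-p|v|^2$ with probability at least $p$. For the BGK operator $k(v,v')=\M(v')$, and all these facts are immediate.

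For $\ep\le1/4$ we have $e^{\ep\widetilde\Delta}-1\le\ep\Delta_+e^{\Delta_+/4}-(1-e^{-\ep\Delta_-/2})$. Therefore
\[
\E^ve^{\ep\widetilde\Delta}-1\le C\ep-c\min\{1,\ep\jp{v}^2\}\qquad\text{for all }v.
\]
If $\ep\le c/(2C)$ and $\jp{v}^2\ge2C/c$, the first term on the right is at most half the size of the second. This gives \eqref{eq:drift}.
\end{proof}

For a bounded function $h(x,v)$, let $\bar h(x)$ be its Lebesgue average over the annulus $R_0+1\le|v|\le R_0+2$, and let $h^\perp=h-\bar h$. Define
\[
\DD(h):=-\int h\,\LL^*h\dd\mu=\frac12\iint k(v,v')\big(h(x,v')-h(x,v)\big)^2\dd v'\dd\mu .
\]
The following coercivity estimate is of a well-known type. We prove it by the Lyapunov argument of \cite{BBCG}.

\begin{lem}[Coercivity in velocity]\label{lem:coerc}
We have $\int\nu\,(h^\perp)^2\dd\mu\le C\DD(h)$.
\end{lem}

\begin{proof}
Put $g=h^\perp$, so that $\DD(h)=\DD(g)$. We use the inequality
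$2g(v)g(v')\le g(v)^2e^{\ep_0\Delta}+g(v')^2e^{-\ep_0\Delta}$, the symmetry of $\M k$, and \eqref{eq:drift}:
\[
\DD(g)\ge\int\nu g^2\big(1-\E^ve^{\ep_0\Delta}\big)\dd\mu
\ge c\int\nu g^2\dd\mu-C\int_{|v|\le R_0}g^2\dd\mu .
\]
By Jensen's inequality on the annulus and \eqref{eq:kbounds}, the last integral is at most $C\DD(h)$.
\end{proof}

\subsection{Transport and the Doeblin condition}

Let $\TT^*=v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v$. Integrating \eqref{eq:H} along rays gives $\Phi\ge c\jp{x}^\alpha$. So $H$ has compact sublevel sets, $\mu(H>E)\le Ce^{-E/2}$, and
\begin{equation}\label{eq:virial}
|x|\le CH^{1/\alpha},\qquad \TT^*H=0,\qquad
\TT^*(x\cdot v)=|v|^2-x\cdot\nabla\Phi\le C\jp{v}^2-\gamma_2H .
\end{equation}
The Hamiltonian flow $\varphi_s(x,v)=(x_s,v_s)$ is global and preserves $\mu$.

Let $Z_t=(X_t,V_t)$ be the Markov process which follows this flow and jumps from $v$ to $v'$ at rate $k(v,v')$. Its generator is $\UU=\TT^*+\LL^*$. It does not explode, because $\UU e^{\ep_0H}\le Ce^{\ep_0H}$ by \eqref{eq:drift}. By the solution $f_t=\PP_tf_0$ of \eqref{eq:main} we mean the law of $Z_t$. Subscripts on $\Pb$ and $\E$ indicate the initial point or law. The \emph{incoming state} of a collision at time $T$ is $Z_{T-}$. We apply Dynkin's formula up to exit times from compact sets, and for nonnegative functions we remove this localisation by Fatou's lemma.

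The next two lemmas are variants of the shooting and two-collision arguments of \cite{CCEY}. We include the proofs because our kernel need not be bounded below near $v=v'$.

\begin{lem}[Short flights]\label{lem:flight}
Let $\Lambda\ge1$ and $\rho>0$, and suppose that $|\nabla\Phi|,|D^2\Phi|\le\Lambda$ on $B(x,2\rho)$. Let $0<s\le\min\{1/\Lambda,\rho\}$. On the ball $|v|\le\rho/s$ we have
\[
|v_s-v|\le1,\qquad|x_s-x-sv|\le s/2 .
\]
On this ball the map $v\mapsto x_s$ is injective, its Jacobian lies in $[(s/2)^d,(3s/2)^d]$, and its image contains $B(x,\rho/2)$.
\end{lem}

\begin{proof}
While the trajectory is in $B(x,2\rho)$ we have $|v_r-v|\le\Lambda r$ and $|x_r-x-rv|\le\Lambda r^2/2$. So it stays there for $r\le s$, and the two bounds hold. The matrix $J=D_vx_r$ solves $J''=-D^2\Phi(x_r)J$ with $J(0)=0$ and $J'(0)=I$. Hence
\[
|J(s)-sI|\le\Lambda^{-1/2}\sinh(\Lambda^{1/2}s)-s\le s/2 .
\]
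This gives injectivity and the bounds on the Jacobian. If $|y-x|\le\rho/2$, the map $v\mapsto v+(y-x_s)/s$ is a contraction of the ball into itself, and its fixed point satisfies $x_s=y$.
\end{proof}

\begin{lem}[Doeblin condition]\label{lem:doeblin}
For every $E$ there are $\beta>0$ and a probability measure $\pi$ such that $\PP_1\delta_z\ge\beta\pi$ whenever $H(z)\le E$.
\end{lem}

\begin{proof}
Take $r$ with $\{\Phi\le E\}\subset B(0,r)$ and a point $y_0$ with $|y_0|=r+3$. Let $\rho=4r+10$, and let $\Lambda\ge1$ bound $|\nabla\Phi|$ and $|D^2\Phi|$ on $B(0,r+2\rho)$. Define $\tau$ by $1/(2\tau)=\max\{\Lambda,\sqrt{2E}+3\}$.

We keep only the paths with exactly two collisions in $[0,1]$, at times $t-s$ and $t$, where $t\in[1/2,1]$ and $s\in[\tau,2\tau]$. The first collision occurs at some $x\in B(0,r)$. By Lemma \ref{lem:flight}, every $y\in B(y_0,1)$ is reached from $x$ in time $s$ with an initial velocity $|v|\le\rho/\tau$. Since $|y-x|\ge2$, we have $|v|\ge1/s\ge\sqrt{2E}+3$ and $|v_s|\ge2$. So \eqref{eq:kbounds} applies to the first collision, and to the second one if its outgoing velocity is in $B(0,1)$. The energy, and hence $\nu$, is bounded along all these paths. Changing variables from $v$ to $y$ we obtain
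\[
\PP_1\delta_z\ge c\int_{1/2}^1\one_{B(y_0,1)\times B(0,1)}\circ\varphi_{t-1}\dd t .
\]
The right side is a nonzero density which does not depend on $z$.
\end{proof}

\section{Superlinear confining potentials}\label{sec:super}

In this section $\alpha>1$ and $\gamma\ge0$. Define
\[
g(H):=\int_1^Hr^{\sigma-1}\dd r,\qquad a:=\arctan\frac{x\cdot v}{H}.
\]

\begin{lem}[Lyapunov condition]\label{lem:lyap}
For every $\ep>0$ there are $\delta,\lambda,C,E>0$ such that $W=\exp(\ep g(H)+\delta a)$ satisfies $\UU W\le-\lambda W+C\one_{\{H\le E\}}$.
\end{lem}

\begin{proof}
By \eqref{eq:gain}, $\UU W$ is locally bounded, so it suffices to consider large $H$. Constants may depend on $\ep$ but not on $\delta\in(0,1)$. Let $u=H^{(1-\sigma)/(2+\gamma)}$, which for $\sigma>0$ plays the role of the speed at which friction balances the force. The definition of $\sigma$ and \eqref{eq:virial} give
\begin{equation}\label{eq:u}
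g'(H)=u^{-2-\gamma},\qquad1\le u\le H^{1/2},\qquad|x|/H\le Cu^{-1-\gamma}.
\end{equation}
In particular, at every point,
\begin{equation}\label{eq:a}
|a|\le C\min\{1,u^{-1-\gamma}|v|\}\le CH^\sigma .
\end{equation}

We begin with collisions. Denote post-collisional values by primes, and put
\[
G=g(H')-g(H),\qquad\zeta=\min\{1,u^{-1-\gamma}(|v|+|v'|)\}.
\]
If $H'\ge H/2$, then \eqref{eq:a} gives $|a|+|a'|\le C\zeta$. If $H'<H/2$, then $[H',H]$ contains both $[H',2H']$ and $[H/2,H]$. So $-G\ge c\max\{H^\sigma,(H')^\sigma\}$, and \eqref{eq:a} gives $|a|+|a'|\le CG_-$. Also $G\le g'(H)\Delta$ by concavity. For small $\delta$ we conclude that
\[
\log(W'/W)\le\ep\max\{G,G/2\}+C\delta\zeta\le\ep u^{-2-\gamma}\widetilde\Delta+C\delta\zeta .
\]
For large $H$ we have $\ep u^{-2-\gamma}\le\ep_0$, and therefore
\[
\E^v[W'/W]\le\E^v\exp\big(\ep u^{-2-\gamma}\widetilde\Delta\big)+C\delta\,\E^v\big[\zeta e^{\Delta_+/4}\big].
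\]
Since $|v'|\le|v|+\sqrt{2\Delta_+}$, the last expectation is at most $C\min\{1,u^{-1-\gamma}\jp{v}\}$ by \eqref{eq:gain}. Set $s=\jp{v}/u$ and $Q_j=\min\{\jp{v}^\gamma,s^{j+\gamma}\}$ for $j=1,2$. Then \eqref{eq:drift} gives
\begin{equation}\label{eq:UW}
\frac{\UU W}{W}\le Cu^{-2-\gamma}-cQ_2+\delta\,(CQ_1+\TT^*a).
\end{equation}
For the transport term, \eqref{eq:virial} gives
\[
\TT^*a\le\frac{C\jp{v}^2/H-\gamma_2}{1+(x\cdot v/H)^2}\le C .
\]

By \eqref{eq:u} we have $\jp{v}^2/H\le s^2$ and $|x\cdot v|/H\le Cs$. So there is $\eta\in(0,1)$ such that $CQ_1+\TT^*a\le-\gamma_2/2$ whenever $s\le\eta$. If $s\ge\eta$, then $Q_2\ge\eta Q_1$ and $Q_2\ge\eta^{2+\gamma}$. In that case the last two terms of \eqref{eq:UW} add up to at most $-c\eta^{2+\gamma}/2$, provided $\delta$ is small. With $\delta$ fixed, these two terms are thus bounded above by a negative constant in both cases. The first term tends to $0$ as $H\to\infty$.
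\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Apply Lemma \ref{lem:lyap}, with $\ep\sigma$ in place of $\ep$ if $\sigma>0$. Then $W\asymp1+W\asymp m$ and $\PP_t^*W\le e^{-\lambda t}W+C$. If $\sigma\ge0$, the sublevel sets of $W$ are bounded. So Lemma \ref{lem:doeblin} and Harris's Theorem give the estimate at integer times, and $\PP_t^*W\le CW$ extends it to all times.

If $\sigma<0$, then $W\asymp1$. By Dynkin's formula the hitting time of $\{H\le E\}$ has expectation bounded uniformly in the starting point. It is therefore less than a fixed $T$ with probability at least $1/2$. Once in this set, the particle has no collision for a time $T$ with probability bounded below. Hence $\PP_T\delta_z(H\le E)\ge c$ and $\PP_{T+1}\delta_z\ge c\beta\pi$ for all $z$, and Doeblin's Theorem applies.

Finally, if $\sigma>0$, then
\[
\|\PP_t\delta_z-\mu\|_\TV\le\min\{2,Ce^{H(z)^\sigma-\lambda t}\}\le C_kH(z)^k(1+t)^{-k/\sigma},
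\]
as one sees by comparing $H(z)^\sigma$ with $\lambda t/2$. We integrate this against $f_0$.
\end{proof}

\section{General confining potentials}\label{sec:general}

Now $\alpha>0$ and $\gamma>-d$ are arbitrary. The definition \eqref{eq:theta} of $\omega$ is used through the two inequalities
\begin{equation}\label{eq:omega}
|x|\le CH^{1+\omega/2},\qquad\nu\ge cH^{-\omega}.
\end{equation}

\subsection{Convergence in $L^2$}

We write $\|\cdot\|$ for the norm of $L^2(\mu)$. Given bounded Borel functions $h_0$ and $\psi$, let
\begin{equation}\label{eq:FK}
h_t(z):=\E_z\Big[h_0(Z_t)\exp\int_0^t\psi(Z_s)\dd s\Big].
\end{equation}
Conditioning on the first collision shows that $s\mapsto h_{t-s}(\varphi_sz)$ is Lipschitz, with derivative $-((\LL^*+\psi)h_{t-s})(\varphi_sz)$. Integrating this in $s$ and $\mu$, with $\psi=0$, shows that $\mu$ is invariant. Now let $\chi$ be a bounded $\mathcal C^1$ function with $\TT^*\chi$ bounded below. Integrating the derivative of $(\chi h_{t-s}^2)(\varphi_sz)$ in the same way gives
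\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\int\chi h_t^2\dd\mu
=\int\big(-h_t^2\,\TT^*\chi+2\chi h_t\LL^*h_t+2\chi\psi h_t^2\big)\dd\mu
\end{equation}
in time-integrated form. Fubini's theorem applies because the first term on the right is bounded above and the others are dominated by $C(1+\nu)$.

\begin{lem}[Virial estimate]\label{lem:mult}
There are a function $\chi$ with $1/2\le\chi\le3/2$, a compact set $K=\{\Phi\le E_0,\ |v|\le1\}$ and constants $c,C_1>0$ such that every function \eqref{eq:FK} satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int\chi h_t^2\dd\mu
\le-c\int H^{-\omega}h_t^2\dd\mu+C_1\int_Kh_t^2\dd\mu+2\int\chi\psi h_t^2\dd\mu .
\]
\end{lem}

\begin{proof}
Let
\[
Y=\frac{x\cdot v}{H^{1+\omega/2}},\qquad a=H^{-\omega/2}\arctan Y,\qquad\chi=1-\delta a .
\]
By \eqref{eq:omega} we have $|Y|\le C|v|$. So \eqref{eq:virial} gives
\begin{equation}\label{eq:Ta}
\TT^*a\le\frac{H^{-\omega}}{1+Y^2}\Big(C\frac{\jp{v}^2}{H}-\gamma_2\Big)
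\le-cH^{-\omega}\one_{\{|v|\le1\}}+CH^{-\omega-1}\jp{v}^2 .
\end{equation}
In particular $\TT^*\chi$ is bounded below. Write $h=h_t$, $\DD=\DD(h)$ and $\NN=\int\Phi^{-\omega}\bar h^2\dd\mu$. We split $h=\bar h+h^\perp$. For $h^\perp$ we use $H^{-\omega}\le C\nu$, $\jp{v}^2\le2H$ and Lemma \ref{lem:coerc}. For $\bar h$ we integrate in $v$, using $H\ge\Phi$, and $H\le2\Phi$ when $|v|\le1$. This gives
\begin{align}
\int H^{-\omega}(1+\nu)h^2\dd\mu&\le C(\DD+\NN),\label{eq:DN}\\
\int_{|v|\le1}H^{-\omega}h^2\dd\mu&\ge c\NN-C\DD,\notag\\
\int H^{-\omega-1}\jp{v}^2h^2\dd\mu&\le C\DD+C\int\Phi^{-\omega-1}\bar h^2\dd\mu
\le C\DD+\frac{C}{E_0}\NN+C\int_Kh^2\dd\mu .\notag
\end{align}
In the last step we used $\int_{\Phi\le E_0}\bar h^2\dd\mu=C\int_K\bar h^2\dd\mu\le C\int_Kh^2\dd\mu+C\DD$. For large $E_0$, \eqref{eq:Ta} now yields
\[
\int h^2\,\TT^*a\dd\mu\le-c\NN+C\DD+C\int_Kh^2\dd\mu .
\]
Next, $\DD(ah)\le2\int\nu a^2h^2\dd\mu\le C(\DD+\NN)$ by \eqref{eq:DN}. The Cauchy--Schwarz inequality for the form $\DD$ gives, for any $\eta>0$,
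\[
\Big|\int ah\,\LL^*h\dd\mu\Big|\le\DD^{1/2}\DD(ah)^{1/2}\le\eta\NN+C_\eta\DD .
\]
Taking $\eta$ small, the first two terms on the right of \eqref{eq:energy} contribute at most
\[
-(2-C\delta)\DD-c\delta\NN+C\delta\int_Kh^2\dd\mu .
\]
We fix $\delta$ small and use \eqref{eq:DN} again.
\end{proof}

\begin{lem}[Decay of observables]\label{lem:decay}
Let $h_0$ be bounded with $\int h_0\dd\mu=0$. Then
\begin{equation}\label{eq:decay}
\|\PP_t^*h_0\|\le Ce^{-ct^\theta}\sup|h_0| ,
\end{equation}
and if $\omega=0$ then $\|\PP_t^*h_0\|\le Ce^{-ct}\|h_0\|$. Moreover
\begin{equation}\label{eq:occupation}
\E_\mu\exp\Big(-C_1\int_0^t\one_K(Z_s)\dd s\Big)\le Ce^{-ct^\theta}.
\end{equation}
\end{lem}

\begin{proof}
Let $h_t=\PP_t^*h_0$ and $t\ge1$. Take a set $K'=\{H\le E'\}$ containing $K$, and the corresponding $\beta,\pi$ of Lemma \ref{lem:doeblin}. Let $\ell$ be the $\mu$-average of $h_t$ over $K'$. By invariance of $\mu$ and Jensen's inequality,
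\begin{align*}
\|h_{t-1}\|^2-\|h_t\|^2&=\iint\big(h_{t-1}(y)-h_t(z)\big)^2\,\PP_1\delta_z(\mathrm dy)\,\mu(\mathrm dz)\\
&\ge\beta\int_{K'}\Big(\int h_{t-1}\dd\pi-h_t\Big)^2\dd\mu\ge\beta\int_{K'}(h_t-\ell)^2\dd\mu .
\end{align*}
Since $h_t$ has mean zero,
\[
\mu(K')\ell^2=\frac1{\mu(K')}\Big(\int_{H>E'}h_t\dd\mu\Big)^2
\le\frac{\int_{H>E'}H^\omega\dd\mu}{\mu(K')}\int H^{-\omega}h_t^2\dd\mu .
\]
The fraction tends to $0$ as $E'\to\infty$. So for every $\eta>0$,
\[
\int_Kh_t^2\dd\mu\le C_\eta\big(\|h_{t-1}\|^2-\|h_t\|^2\big)+\eta\int H^{-\omega}h_t^2\dd\mu .
\]
Let $y(t)=\int\chi h_t^2\dd\mu+C_2\int_{t-1}^t\|h_s\|^2\dd s$ with $C_2$ large. Lemma \ref{lem:mult} with $\psi=0$ gives
\[
y'\le-c\int H^{-\omega}h_t^2\dd\mu-\big(\|h_{t-1}\|^2-\|h_t\|^2\big),
\qquad\tfrac12\|h_t\|^2\le y\le C\|h_{t-1}\|^2 .
\]
If $\omega=0$ this implies $y'\le-cy$, which is the second claim.

In general we truncate, as for weak Poincar\'e inequalities \cite{RW}. Suppose $|h_0|\le1$. For every $E\ge1$,
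\begin{equation}\label{eq:trunc}
\int H^{-\omega}h_t^2\dd\mu\ge E^{-\omega}\big(\|h_t\|^2-Ce^{-E/2}\big).
\end{equation}
Hence $y'\le-cE^{-\omega}(y-Ce^{-E/2})$, and so $y(t)\le Ce^{-cE^{-\omega}t}+Ce^{-E/2}$. The choice $E=t^\theta$ proves \eqref{eq:decay}.

For \eqref{eq:occupation}, take $h_0=1$ and $\psi=-C_1\one_K$ in \eqref{eq:FK}. Then $0\le h_t\le1$, and the last two terms in Lemma \ref{lem:mult} have a nonpositive sum. By \eqref{eq:trunc}, $y=\int\chi h_t^2\dd\mu$ satisfies the same differential inequality as before. Therefore $\int h_t\dd\mu\le\|h_t\|\le Ce^{-ct^\theta}$.
\end{proof}

\subsection{Convergence in total variation}

Write $\mathsf d_t(z)=\|\PP_t\delta_z-\mu\|_\TV$. This quantity is at most $2$ and nonincreasing in $t$, and $\|f_t-\mu\|_\TV\le\int\mathsf d_t\dd f_0$.

\begin{lem}[Regularisation by two collisions]\label{lem:reg}
Let $G\subset\{|v|\le R_0\}$ be a Borel set. Suppose that there are $\Lambda\ge1$ and $\rho>0$ such that $|\nabla\Phi|,|D^2\Phi|\le\Lambda$ on $B(x,2\rho)$ for all $(x,v)\in G$. Let $N(t,E)$ be the number of collisions in $[0,t]$ with incoming state in $G\cap\{\Phi\le E\}$. Then for all $z$ and all $t,E,n>0$,
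\[
\mathsf d_{2t+1}(z)\le2\,\Pb_z\big(N(t,E)<n\big)+2e^{-cn}+Ce^{E-ct^\theta}.
\]
\end{lem}

\begin{proof}
Let $2\tau=\min\{1/\Lambda,\rho/(R_0+4)\}$. We call a collision counted by $N(t,E)$ a \emph{trial}. A trial \emph{succeeds} if its outgoing speed is in $[R_0+3,R_0+4]$, the next collision occurs after a time $s\in[\tau,2\tau]$, and that collision has outgoing speed at most $1$. Let $z''$ be the state just after this second collision.

By Lemma \ref{lem:flight}, the incoming speed of the second collision is then in $[R_0+2,R_0+5]$. So \eqref{eq:kbounds} applies to both collisions. Condition on the history up to and including the incoming state of a trial. The probability of success is at least a constant $p>0$. By the Jacobian bound in Lemma \ref{lem:flight}, the law of $(s,z'')$ restricted to success has Lebesgue density at most $C\one_{\{H(z'')\le E+C\}}$.

Let $A_i$ be the event that there is an $i$-th trial and that all earlier trials fail. A trial whose next collision is again a trial must fail, since that collision has incoming speed at most $R_0$. So $A_i$ is determined by the history up to the incoming state of the $i$-th trial. It follows that $\Pb_z(A_i)\le(1-p)^{i-1}$, and that the probability of no success is at most $\Pb_z(N(t,E)<n)+(1-p)^n$.

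Take $|\phi|\le1$ and $h=\phi-\int\phi\dd\mu$. The second collision of a successful trial occurs by time $t+1$. By the strong Markov property and \eqref{eq:decay}, the event that the first success is the $i$-th trial contributes to $\E_zh(Z_{2t+1})$ at most
\[
C\,\Pb_z(A_i)\sup_{r\ge t}\int_{H\le E+C}|\PP_r^*h|\dd x\dd v\le C(1-p)^{i-1}e^{E-ct^\theta}
\]
in absolute value. We sum over $i$, use $|h|\le2$ when there is no success, and take the supremum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The estimate \eqref{eq:gap} follows from Lemma \ref{lem:decay} by duality. For \eqref{eq:general}, use Lemma \ref{lem:reg} with $G=K$ and $E=E_0$. Put $N_t=N(t,E_0)$ and $O_t=\int_0^t\one_K(Z_s)\dd s$. The counting process $N_t$ has intensity $(\nu\one_K)(Z_t)$, so
\[
\E_\mu\exp\Big(-N_t+(1-e^{-1})\int_0^t(\nu\one_K)(Z_s)\dd s\Big)\le1 .
\]
Since $\nu\ge c$ on $K$, there is $C_3$ with $\Pb_\mu(N_t<n,\ O_t\ge C_3n)\le e^{-n}$. By \eqref{eq:occupation}, $\Pb_\mu(O_t<C_3n)\le Ce^{C_1C_3n-ct^\theta}$. Taking for $n$ a small multiple of $t^\theta$, we obtain $\int\mathsf d_t\dd\mu\le Ce^{-ct^\theta}$. Thus $\|\mathsf d_t\|_{L^q(\mu)}\le Ce^{-ct^\theta/q}$. For $\lambda<c/q$ the function
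\[
m=\sum_{j\ge0}e^{\lambda(j+1)^\theta}\,\mathsf d_j
\]
belongs to $L^q(\mu)$, and $\mathsf d_t\le\mathsf d_{\lfloor t\rfloor}\le e^{-\lambda t^\theta}m$.
\end{proof}

\subsection{Explicit weights}

We now assume \eqref{eq:R} and $\gamma\ge-3$. For $F_0>0$ we split the slow states according to the size of the force:
\[
G=\{|v|\le R_0,\ |\nabla\Phi|<F_0\},\qquad G'=\{|v|\le R_0,\ |\nabla\Phi|\ge F_0\}.
\]
By \eqref{eq:R} the function $1/(1+|\nabla\Phi|)$ is globally Lipschitz. So $\nabla\Phi$, and then $D^2\Phi$, is bounded on a uniform neighbourhood of $\{|\nabla\Phi|<F_0\}$, and Lemma \ref{lem:reg} applies to $G$. We show that collisions outside $G$ dissipate energy on average.

\begin{lem}[Dissipation outside $G$]\label{lem:step}
There are $F_0,\ep,\kappa,c_1>0$ such that, for every $z$, the incoming state $Z^-=(X^-,V^-)$ and the energy increment $\Delta$ of the first collision satisfy
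\[
\E_z\exp\big(\ep\Delta-\kappa\one_G(Z^-)\big)\le e^{-c_1}.
\]
\end{lem}

\begin{proof}
We first find $R$ and $F_0$ such that
\begin{equation}\label{eq:passage}
\Pb_z(Z^-\in G')\le\frac{c_0}{2C_0}\,\E_z\min\{\jp{V^-}^2,R^2\}\qquad\text{for all }z.
\end{equation}
Let $R\ge8R_0$, take $(x,v)\in G'$, and put $F=|\nabla\Phi(x)|$. If $F_0$ is large in terms of $R$, then \eqref{eq:R} gives $|D^2\Phi|\le F^2/(4R^2)$ wherever $|\nabla\Phi|\le2F$. By continuity along segments, $|\nabla\Phi-\nabla\Phi(x)|\le F/2$ on $B(x,2R^2/F)$. So for $0\le r\le R$ the trajectory from $(x,v)$ stays in this ball up to time $r/F$, and
\[
r/2-R_0\le|v_{r/F}|\le R_0+3r/2\le2R .
\]
In particular $R_0<r/4\le|v_{r/F}|\le2r$ for $4R_0<r\le R$.

Now follow the trajectory $(x_t,v_t)=\varphi_t(z)$. The first collision time has density $\nu(v_t)S(t)$, where $S(t)=\exp(-\int_0^t\nu(v_s)\dd s)$. Cover the times spent in $G'$ by disjoint intervals $[t_j,t_j+R/F_j)$. Here $t_j$ is the first time in $G'$ after the previous interval, and $F_j=|\nabla\Phi(x_{t_j})|$. The intervals do not accumulate, because the trajectory is bounded. For large $F_0$ we have $S\ge S(t_j)/2$ on the $j$-th interval. This interval contributes at most $CS(t_j)/F_j$ to the probability in \eqref{eq:passage}, and at least
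\[
c\,\frac{S(t_j)}{F_j}\int_{4R_0}^Rr^{\gamma+2}\dd r
\]
to the expectation, with $c,C$ independent of $R$. Since $\gamma\ge-3$, the integral diverges as $R\to\infty$. This proves \eqref{eq:passage}.

Let $\ep=\min\{\ep_0,R^{-2}\}$, and choose $\kappa$ with $e^{-\kappa}(1+C_0)\le1/2$. Treating the cases $Z^-\in G$ and $Z^-\notin G$ separately, \eqref{eq:drift} gives
\[
\E_z\big[e^{\ep\Delta-\kappa\one_G(Z^-)}\,\big|\,Z^-\big]
\le1+C_0\ep\one_{G'}(Z^-)-c_0\ep\min\{\jp{V^-}^2,R^2\}.
\]
By \eqref{eq:passage}, the expectation of the right side is at most $1-c_0\ep/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $n=\lfloor\eta t^\theta\rfloor$, with $\eta$ small and $t$ large, and suppose that $H(z)\le n\min\{1,c_1/(4\ep)\}$. Let $T_i$ and $\Delta_i$ be the time and the energy increment of the $i$-th collision. Let $N_n$ be the number of the first $n$ collisions with incoming state in $G$.

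We iterate Lemma \ref{lem:step} and use $\sum_{i\le n}\Delta_i\ge-H(z)$. This gives $\E_ze^{-\kappa N_n}\le e^{\ep H(z)-c_1n}$. With $\delta=c_1/(4\kappa)$ it follows that
\[
\Pb_z(N_n<\delta n)\le e^{-c_1n/2}.
\]
By \eqref{eq:gain} and Markov's inequality there is $C_4$ such that $\sum_{i\le n}(\Delta_i)_+\le C_4n$, except with probability $e^{-n}$. In that case $H\le E:=(C_4+1)n$ on $[0,T_n]$. By \eqref{eq:omega}, a flight with energy at most $E$ ends at rate at least $\nu_n:=cn^{-\omega}$, so its duration $s$ satisfies $\E e^{\nu_ns/2}\le2$. Hence
\[
\Pb_z\big(T_n>t,\ H\le E\text{ on }[0,T_n]\big)\le2^ne^{-\nu_nt/2}\le e^{-n}
\]
for small $\eta$, because $t\ge(n/\eta)^{1+\omega}$. Together these bounds give $\Pb_z(N(t,E)<\delta n)\le3e^{-cn}$. By Lemma \ref{lem:reg},
\[
\mathsf d_{2t+1}(z)\le Ce^{-cn}+Ce^{(C_4+1)n-ct^\theta}.
\]
Fix $\eta$ small and rename the time variable. We have shown that $\mathsf d_t(z)\le Ce^{-ct^\theta}$ whenever $H(z)\le ct^\theta$; bounded times are covered by enlarging $C$. Integrating against $f_0$ gives \eqref{eq:regular}.
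\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Lower bounds}

In this subsection $\Phi=\jp{x}^\alpha$, and $\mu_S$ denotes $\mu$ conditioned on the set $S$. We first bound from below the time that a distant particle needs to return.

\begin{lem}[Return time for $\alpha\ge1$]\label{lem:ret1}
Let $\gamma\ge0$ and $1\le\alpha<2+\gamma$. If $z=(x,0)$ with $|x|$ large, then $\mathsf d_t(z)\ge1$ for $t\le c|x|^{(2+\gamma-\alpha)/(1+\gamma)}$.
\end{lem}

\begin{proof}
Let $|x|=2R$ and $u=R^{(\alpha-1)/(1+\gamma)}$, and let $\tau$ be the exit time from $\{R<|x|<3R\}$. Letting $\ep\to0$ in \eqref{eq:drift} gives $\LL^*|v|^2\le C-c|v|^{2+\gamma}$. So in this region, by Young's inequality,
\[
\UU|v|^2\le Cu^{1+\gamma}|v|+C-c|v|^{2+\gamma}\le Cu^{2+\gamma}-u^{1+\gamma}|v| .
\]
Dynkin's formula gives $R\,\Pb_z(\tau\le t)\le\E_z\int_0^{t\wedge\tau}|V_s|\dd s\le Ctu$. Thus $\Pb_z(|X_t|>R)\ge3/4$ for $t\le cR/u$, while $\mu(|x|>R)\le1/4$.
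\end{proof}

\begin{lem}[Return time for $\alpha<1$]\label{lem:ret2}
Let $\alpha<1$, $\gamma>-d$ and $S=\{2R\le|x|\le3R,\ |v|\le1\}$. If $R$ is large, then $\|\PP_t\mu_S-\mu\|_\TV\ge1$ for $t\le cR^{2-\alpha}$.
\end{lem}

\begin{proof}
Let $t\le R^{2-\alpha}/\kappa^2$, where $\kappa\ge1$ will be fixed independently of $R$. Let $\rho=R^\delta$ with $0<\delta(1+|\gamma|)<1-\alpha$, and let $\tau$ be the exit time from $\{|x|>R,\ |v|<\rho\}$. In this region the function $W=e^{\ep_0|v|^2/2}$ satisfies
\[
\UU W\le\big(CR^{\alpha-1}\rho-c\rho^{-|\gamma|}\big)W+C\le C
\]
by \eqref{eq:drift}. So $\Pb_{\mu_S}(\tau\le t,\ |V_\tau|\ge\rho)\le C(1+t)e^{-\ep_0\rho^2/2}$, which tends to $0$ as $R\to\infty$.

Up to time $\tau$ the displacement equals $I_s=\int_0^sV_r\one_{\{|V_r|<\rho\}}\dd r$. We estimate it by the Feynman--Kac method of \cite{Wu}. In \eqref{eq:FK} take $h_0=1$ and $\psi=\xi\cdot v\,\one_{\{|v|<\rho\}}$, with $|\xi|=\kappa R^{\alpha-1}$. Since $\psi$ is odd in $v$ and $\|\bar h\|\le C\|h\|$, Lemma \ref{lem:coerc} gives, for large $R$,
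\begin{align*}
\int\psi h^2\dd\mu=\int\psi\big(2\bar hh^\perp+(h^\perp)^2\big)\dd\mu
&\le C|\xi|\,\|h\|\,\DD(h)^{1/2}+C|\xi|\rho^{1+|\gamma|}\DD(h)\\
&\le\DD(h)+C|\xi|^2\|h\|^2 .
\end{align*}
By \eqref{eq:energy} with $\chi=1$, we get $\E_\mu e^{\xi\cdot I_s}\le\|h_s\|\le e^{C|\xi|^2s}\le e^{CR^\alpha}$ for $s\le t$, with $C$ independent of $\kappa$. Also $\mu(S)\ge e^{-CR^\alpha}$. Taking $\xi$ along the coordinate axes and fixing $\kappa$ large, we find
\[
\Pb_{\mu_S}(|I_s|\ge R/2)\le2d\exp\Big(CR^\alpha-\frac{\kappa R^\alpha}{2\sqrt d}\Big)\le e^{-R^\alpha}.
\]
We sum over the integers $s\le t$ and use that $I$ is $\rho$-Lipschitz. With probability tending to $1$ we have $|I_s|<R$ for all $s\le t$. So $\Pb_{\mu_S}(\tau>t)\to1$, while $\mu(|x|>R)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Call the supremum $r(t)$. For any set $S$, the probability measure $f_0=\mu+\mu(S)(\mu_S-\mu)$ is at most $2\mu$. Hence
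\[
r(t)\ge\mu(S)\,\|\PP_t\mu_S-\mu\|_\TV .
\]
If $\omega=2/\alpha-2>0$, we apply Lemma \ref{lem:ret2} with $R\asymp t^{1/(2-\alpha)}$ and obtain $r(t)\ge e^{-CR^\alpha}\ge e^{-Ct^\theta}$.

In the other cases we take $S$ invariant under the flow. Keeping the paths with no collision gives $\PP_t\mu_S(S)\ge\exp(-t\sup_S\nu)$. If this is at least $2\mu(S)$, then $r(t)\ge\mu(S)^2$. For $\omega=0$, take $S=\{H\le1+e^{-\kappa t}\}$ with $\kappa$ large. Here $\nu\le C$ and $\mu(S)\asymp e^{-d\kappa t}$, and the claim follows. For $\omega=-\gamma/2>0$ we have $d\ge2$. Since angular momentum is conserved, we can take
\[
S=\{E\le H\le2E,\ |x\wedge v|\ge cE^{1/\alpha+1/2}\}.
\]
For small $c$ and large $E$ this set has Lebesgue measure at least $1$, so $ce^{-2E}\le\mu(S)\le Ce^{-E/2}$. On it $|v|\ge cE^{1/2}$, so $\nu\le CE^{-\omega}$. The choice $E=\kappa t^\theta$ with $\kappa$ large gives the claim.

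(ii) Here $\theta=1$. Apply \eqref{eq:general} to $f_0=\delta_{(x,0)}$ at time $t=cH(x,0)^\sigma$ and use Lemma \ref{lem:ret1}.

(iii) The stated exponents are attained by Theorems \ref{thm:super} and \ref{thm:regular}. Conversely, for large $E$, Lemmas \ref{lem:ret1} and \ref{lem:ret2} provide data supported in $\{H\le CE\}$ with $\|f_t-\mu\|_\TV\ge1$ at time $t=cE^\sigma$ if $\alpha>1$, and at time $t=cE^{1/\theta}$ if $\alpha\le1$. Letting $E\to\infty$ excludes any larger exponent.
\end{proof}

\subsection{Counterexamples}

In the first example the potential has very high steps. A particle which falls from a step crosses the well so quickly that it rarely collides there.

\begin{proof}[Proof of Theorem \ref{thm:counter} (i)]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For numbers $E_n\ge1$ let
\[
\Phi(x)=\jp{x}^\alpha+\sum_{n\ge1}E_n\,\chi\big(E_n^{1/2}(|x|-2n)\big).
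\]
This satisfies \eqref{eq:H} with $\gamma_2=0$. Let $Z=\int e^{-\Phi}$, $E=\Phi(2n)$ and $h=\one_{\{H>E\}}$. The interval $(2n,2n+1)$ shows that $\|h\|^2\ge c_nZ^{-1}e^{-E}$, with $c_n>0$ independent of the sequence $(E_j)$.

For $|x|>2n$ the function $h$ does not depend on $v$. For $|x|<2n-E_n^{-1/2}$ we have $E-\Phi\ge E_n$. The Gaussian measure of $\{v^2/2>s\}$ is at most $e^{-s}\min\{1,s^{-1/2}\}$. Therefore
\[
\|\LL^*h\|^2\le\mu(H>E,\ |x|\le2n)\le CnE_n^{-1/2}Z^{-1}e^{-E}.
\]
If $E_n$ grows fast enough, then $\|\LL^*h\|=o(\|h\|)$ as $n\to\infty$. Since $h$ is invariant under the flow, $\|\PP_t^*h-h\|\le t\|\LL^*h\|$. Also $\int h\dd\mu=\|h\|^2=o(\|h\|)$. So for every $t$ the operator $\PP_t^*$ has norm $1$ on the functions of mean zero. By duality \eqref{eq:gap} fails.
\end{proof}

In the second example the particle starts in a very thin valley with logarithmic walls. Collisions heat it until it climbs out. It then uses the stored energy to fly far away, and returns only diffusively.

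\begin{proof}[Proof of Theorem \ref{thm:counter} (ii)]
We use polar coordinates $(r,\vartheta)$, velocity components $(v_r,v_\vartheta)$, and the angular momentum $p=rv_\vartheta$. Along the flow,
\[
\dot\vartheta=p/r^2,\qquad\dot v_r=v_\vartheta^2/r-\partial_r\Phi,\qquad\dot p=-\partial_\vartheta\Phi .
\]
Let $R_n=e^{n^2}$. Choose smooth even functions $g_n$, supported in $[-2,2]$, with
\[
g_n(0)=0,\quad0\le g_n\le2n^2,\quad g_n(1)=n^2,\quad g_n'<0\text{ on }[1,2),\quad sg_n'(s)\le1/R_n .
\]
This is possible because $\int_0^1\mathrm ds/s=\infty$. Choose $0<\ell_n\le2^{-n-4}R_n^{-2}$ so small that
\begin{equation}\label{eq:ell}
4R_n^2\,\ell_n\int_1^2(n^2-g_n(s))^{-1/2}\dd s\le1 .
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Define
\[
\Phi=\jp{r}^\alpha\Big(1+\sum_{n\ge1}\chi(r/R_n)\,g_n\big((\vartheta-2^{-n})/\ell_n\big)\Big).
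\]
The sum is locally finite and its terms have disjoint supports. We have $\Phi\ge\jp{r}^\alpha$ and $r\partial_r\Phi\ge\alpha r^2\jp{r}^{-2}\Phi$, so \eqref{eq:H} holds.

Take $n$ large, drop the index from $R_n,\ell_n,g_n$, and put $y=\vartheta-2^{-n}$. Limits below are as $n\to\infty$; powers of $n$ are negligible compared with powers of $R$. The process starts at the point $z$ with $r=R$, $y=0$ and $v=0$, so that $H(z)=\jp{R}^\alpha$.

\emph{Step 1: leaving the valley.} Let $\tau$ be the exit time from $\{R/2<r<2R,\ |y|<\ell\}$. Let $\tau'$ be the first time at which a collision produces a speed above $n^2$ or a flight has lasted $n^4$. With $T=R^{(1+\alpha)/2}$ we have $\Pb_z(\tau'\le T)\le C(1+T)e^{-n^4/2}\to0$. Before $\tau\wedge\tau'$ we have, successively,
\[
H\le Cn^2R^\alpha,\qquad|\dot v_r|\le Cn^2R^{\alpha-1},\qquad|v_r|\le2n^2 .
\]
Also $y\partial_\vartheta\Phi\le CR^{\alpha-1}$ and $|yp|\le2|v|/R$. So before $\tau\wedge\tau'$ the function $W=H-v_r^2/2+yp$ satisfies
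\[
\UU W=\tfrac12+\tfrac12v_\vartheta^2-yp-y\partial_\vartheta\Phi-v_r\dot v_r\ge\tfrac14 .
\]
A collision conditioned to produce a speed above $n^2$ produces mean kinetic energy $n^4/2+1$. Hence the expectation of $W$ at time $\tau\wedge\tau'\wedge T$ is at most $Cn^2R^\alpha$. Dynkin's formula gives $\E_z[\tau\wedge\tau'\wedge T]\le Cn^2R^\alpha=o(T)$, and so $\Pb_z(\tau<\tau'\wedge T)\to1$. On this event $|r-R|\le2n^2T=o(R)$, so the exit is through $|y|=\ell$. By symmetry, with probability at least $1/3$ this event occurs and the exit is through $y=-\ell$. At that moment $p\le0$ and $H\ge(1+n^2)\jp{r}^\alpha$.

\emph{Step 2: a long flight.} Follow the flow from such an exit state. For one unit of time $r=R+o(R)$. While $-2\ell<y\le-\ell$ we have $\dot p<0$ and
\[
\frac{\mathrm d}{\mathrm dt}\frac{p^2}2=-r^2\jp{r}^\alpha\frac{\mathrm d}{\mathrm dt}g(y/\ell),
\qquad\text{so that}\qquad p^2\ge n^2-g(y/\ell).
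\]
By \eqref{eq:ell} the particle reaches $y=-2\ell$ within one unit of time. Its velocity $w$ at that moment has radial component at most $3n^2$ in size. By conservation of energy, $nR^{\alpha/2}\le|w|\le CnR^{\alpha/2}$. So its position is $Re_1+o(R)$ and $w/|w|=-e_2+o(1)$, where $e_1,e_2$ is the standard basis.

Let $L=nR$, so that $L/|w|\le R^{1-\alpha/2}$. In the central potential $\jp{r}^\alpha$ the force is $O(R^{\alpha-1})$ for $r\ge R/2$. So during a further time $L/|w|+1$ the velocity changes by $O(R^{\alpha/2})=o(|w|)$, and the trajectory is almost straight. Its polar angle decreases to about $-\pi/2$, and $R/2\le r\le2L<R_{n+1}/4$. Thus it meets no term of the sum defining $\Phi$. During the last unit of this time the position is $-Le_2+o(L)$. With probability at least $c\exp(-R^{1-\alpha/2})$, the first collision after $\tau$ occurs in that unit of time and produces a speed at most $1$.

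\emph{Step 3: slow return.} On the ball $B=B(-Le_2,L/2)$ we have $\Phi=\jp{x}^\alpha$. There the function $W_1=|x+Le_2+v|^2+2|v|^2$ satisfies
\[
\UU W_1=6-|v|^2-2(x+Le_2+3v)\cdot\nabla\Phi\le CL^\alpha .
\]
After the collision of Step 2 we have $W_1=o(L^2)$, while $W_1\ge L^2/8$ on $\partial B$. By Dynkin's formula, with probability at least $1/2$ the particle then stays in $B$ for a time $t_n=cL^{2-\alpha}$, where $c$ is small and independent of $n$. Steps 1 and 2 last less than $t_n$. Therefore
\[
\mathsf d_{t_n}(z)\ge\Pb_z(X_{t_n}\in B)-\mu(x\in B)\ge c\exp(-R^{1-\alpha/2})-Ce^{-cL^\alpha}\ge e^{-R^\alpha},
\]
where we used $\alpha>2/3$. On the other hand $t_n^\theta\asymp n^\alpha R^\alpha$. So both $H(z)$ and $R^\alpha$ are $o(t_n^\theta)$, and \eqref{eq:regular} fails for $f_0=\delta_z$ when $n$ is large.
\end{proof}

\end{document}
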